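\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\te}{\mathbf{e}}
\newcommand{\tf}{\mathbf{f}}

\title{Black hole scattering beyond the probe limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We scatter any number of black holes in three-dimensional gravity with a negative cosmological constant, treating all of them quantum mechanically at finite Newton constant. We prove that the sum over braided world-line histories converges absolutely on a dense domain and is positive, and we construct the Hilbert space onto which it projects. Particles with deficit angle at least $\pi$ may be included, and this bound is sharp up to a correction of order $G/l$. A single black hole can scatter a particle of any deficit angle, and the probe limit gives back the periodic wave-function on the BTZ background.
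\end{abstract}

\section{Introduction}

Gravity in three dimensions with a negative cosmological constant has black holes \cite{BTZ} and a Chern-Simons formulation \cite{CS}. Sources in this theory interact only through the braiding of their world-lines. Following Carlip \cite{Carlip}, one therefore defines scattering by summing over braids, which projects the wave-function of the sources onto a braid-invariant one. Troost and Tsuchiya \cite{TT} applied this definition to a probe particle and one classical black hole. They showed that the projection imposes the periodicity of the BTZ geometry, and they asked what happens when both excitations are quantized.

The braiding operator is now known exactly. The gravitational sector of Chern-Simons theory consists of two copies of quantum Teichm\"uller theory \cite{Verlinde,CEZ}, in which braids act by the $R$-matrix of the modular double of $U_q(sl(2,\R))$ \cite{Faddeev,BT,NT}. The corresponding unitary action on Virasoro conformal blocks has recently been constructed rigorously \cite{BGKRX}. For two bodies the braiding can be diagonalized \cite{Kashaev,PT,BT}, and its gravitational content was developed in \cite{JMV,CGMP}.

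The projection is less well understood. Invariance under the mapping class group is imposed in the canonical quantizations of pure gravity \cite{KP} and of gravity with particles \cite{BFK}. But for three or more bodies the braid group is non-abelian and grows exponentially, and no basis diagonalizes it. To our knowledge it has not been shown that the sum over braids converges, or that it gives non-negative norms. We prove both statements for any number of black holes, and we construct an exact quantum version of the BTZ fundamental domain. The main step is to find an operator that is monotonic with respect to Dehornoy's ordering of braids \cite{Dehornoy}. We first collect what we need about the theory at finite coupling.

\section{Chern-Simons gravity}
\label{setup}

We work on a disk with $n\geq2$ sources, at level $k=l/4G>3$, and put
\begin{equation}
b=(k-2)^{-1/2},\qquad Q=b+b^{-1}.
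\end{equation}
We take the quantization of \cite{Verlinde,BT,CEZ} as the definition of the theory. Boundary gravitons are not affected by braiding and will be suppressed.

An excitation has left and right labels $s^\pm$ and conformal weights $Q^2/4+(s^\pm)^2$. For a black hole the labels are real, and semi-classically $2bs^\pm=(r_+\pm r_-)/l$. Extremal black holes are included. For a spinless particle $s^\pm=ia$ with $0<a<1/2b$, and we define its deficit angle as $\delta=2\pi(1-2ba)$. We call an excitation \emph{heavy} if it is a black hole or a particle with $\delta\geq\pi$. Equivalently,
\begin{equation}
\cosh 2\pi b s^\pm\geq0. \label{heavy}
\end{equation}
In the rest of this section we treat one chirality.

\subsection*{The quantum dilogarithm}

Faddeev's function and its logarithmic derivative are
\begin{equation}
\Phi(z)=\exp\int_{\R+i0}\frac{e^{-2izw}\,dw}{4w\sinh (bw)\sinh (w/b)},
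\qquad \phi(z)=\frac{1}{2\pi i}\frac{\Phi'(z)}{\Phi(z)} .
\end{equation}
We call self-adjoint operators $(X,Y)$ a canonical pair if they obey $[X,Y]=1/2\pi i$ in Weyl form. For such a pair $\Phi(X)Y\Phi(X)^{-1}=Y+\phi(X)$. We also have the inversion and pentagon relations \cite{FKV}
\begin{equation}
\Phi(z)\Phi(-z)=\Phi(0)^2e^{\pi iz^2},\qquad
\Phi(X)\Phi(Y)=\Phi(Y)\Phi(X+Y)\Phi(X). \label{pentagon}
\end{equation}

The function $\phi''$ is the Fourier transform of the product of $bw/\sinh(bw)$ and $(w/b)/\sinh(w/b)$. It is thus the convolution of the probability densities $\frac{\pi}{2b}\cosh^{-2}(\pi z/b)$ and $\frac{\pi b}{2}\cosh^{-2}(\pi bz)$. Integrating twice from $-\infty$ gives
\begin{equation}
\phi(z)=\frac{1}{4b^2}\int_\R\frac{\log\big(1+e^{2\pi b(z-t)}\big)}{\cosh^2(\pi t/b)}\,dt,
\qquad |{\rm Im}\,z|<\frac1{2b}. \label{phi}
\end{equation}
In particular $\phi>0$ on the real line, and $\phi(z)-\phi(-z)=z$.

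To a label $s$ we associate $G_s(z)=\Phi(z+s)\Phi(z-s)=\exp\big(2\pi i\int_{-\infty}^z\phi_s\big)$, where
\begin{equation}
\phi_s(z)=\frac{1}{4b^2}\int_\R
\frac{\log\big(1+2\cosh(2\pi bs)\,e^{2\pi b(z-t)}+e^{4\pi b(z-t)}\big)}{\cosh^2(\pi t/b)}\,dt .
\label{phis}
\end{equation}
For black holes and particles alike, $\phi_s$ is real on the real line, so $G_s$ is a phase. By (\ref{heavy}), \emph{$\phi_s$ is strictly positive for a heavy excitation.}

\subsection*{Sources and braiding}

The internal Hilbert space of a source is $L^2(\R)$, with a canonical pair $(p,x)$. We define
\begin{equation}
f=-x,\qquad e=G_s(p)\,x\,G_s(p)^{-1},\qquad\mbox{so that}\qquad e+f=\phi_s(p). \label{ef}
\end{equation}
These are logarithms of the quantum group currents:
\begin{equation}
2\sin(\pi b^2)E=e^{2\pi b(e-p/2)},\qquad 2\sin(\pi b^2)F=e^{2\pi b(f-p/2)},\qquad K=e^{-\pi bp}.
\end{equation}
For real $s$ this is the representation ${\cal P}_s$ of \cite{BT}, whose position operator is $x+\phi(p+s)-s/2$.

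The space of $n$ sources is $\cH=L^2(\R^n)$. Since braids permute the sources, we also use the direct sum $\widehat\cH$ of one copy of $\cH$ for each ordering. An index $j$ refers to the $j$-th position, and $\phi_s(p_j)$ carries the label of the source in that position. Let $\tau_j$ exchange the sources in positions $j$ and $j+1$, together with their labels. The $R$-matrix of \cite{BT} is
$e^{-\pi ip_1p_2}\,\Phi\big(e_1+f_2-\frac12(p_1+p_2)\big)\,e^{-\pi ip_1p_2}$.
Moving the first exponential to the right and composing with the exchange, we find the unitary braiding operators
\begin{equation}
\sigma_j=\Phi(Z_j)\,e^{-2\pi ip_jp_{j+1}}\,\tau_j,\qquad Z_j=f_j+e_{j+1}-p_j . \label{sigma}
\end{equation}

Currents are added with the coproduct $\Delta E=E\otimes K+K^{-1}\otimes E$, and likewise for $F$. For a canonical pair, taken in either order, $e^{2\pi bX}+e^{2\pi bY}=e^{2\pi b(X+\phi(Y-X))}$ \cite[Lemma 3]{BT}. The total logarithmic currents of the sources $j,\dots,n$ are therefore given by $\te_n=e_n$, $\tf_n=f_n$ and
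\begin{equation}
\te_j=e_j+\phi(\te_{j+1}+p_j-e_j),\qquad \tf_j=f_j+\phi(\tf_{j+1}+p_j-f_j). \label{total}
\end{equation}
We use three published facts, all for real labels.
\begin{enumerate}
\item[(i)] The $\sigma_j$ generate a representation $U$ of the braid group $B_n$ on $\widehat\cH$ \cite[Theorem 3]{BT}.
\item[(ii)] For $i\geq j$, $\sigma_i$ commutes with $\te_j$ and $\tf_j$ \cite[Theorems 1 and 3]{BT}.
\item[(iii)] The product ${\cal P}_{s_1}\otimes{\cal P}_{s_2}$ is the direct integral $\int_0^\infty dS\,{\cal P}_S$ \cite{PT,NT}. On the component ${\cal P}_S$, $\sigma_1^2$ is a constant phase times $e^{-2\pi i(S^2-s_1^2-s_2^2)}$ \cite[Theorem 6]{BT}.
\end{enumerate}
We can iterate (iii) using $({\rm id}\otimes\Delta)R=R_{13}R_{12}$ \cite[Theorem 3]{BT}. The total label $S$ of $n$ black holes then has Lebesgue spectrum filling $(0,\infty)$. The full twist $\Omega=(\sigma_1\cdots\sigma_{n-1})^n$ acts as
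\begin{equation}
U(\Omega)=\kappa_n\exp\Big(-2\pi i\big(S^2-\textstyle\sum_js_j^2\big)\Big), \label{twist}
\end{equation}
with a phase $\kappa_n$ that does not depend on the labels.

The operators (\ref{ef}), (\ref{sigma}) and (\ref{total}) are built from finitely many exchanges, Gaussians, linear operators, factors $G_s(p_j)^{\pm1}$, and functions $\Phi^{\pm1}$ of real linear operators. All of these preserve Schwartz space, and we do our computations with unbounded operators there.

The labels enter only through $G_s(p_j)^{\pm1}$. By (\ref{phi}), these multipliers are holomorphic in $|{\rm Im}\,s|<1/2b$. They and their $p$-derivatives are polynomially bounded in $p$, locally uniformly in $s$. Matrix elements of the relations (i) and (ii) between Schwartz functions are thus holomorphic in each label. It follows that (i) and (ii) hold for particles too. A similar continuation from holes to cone points is used in \cite{ChS}.

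\section{Scattering $n$ excitations}
\label{results}

The topological histories of $n$ distinguishable sources are labeled by the pure braid group $\Gamma\subset B_n$, which maps $\cH$ to itself. We weigh them by a character $\chi:\Gamma\to U(1)$, which contains one $\theta$-angle for each pair of sources. The two chiralities have opposite levels, so the amplitude between states in $\cH^+\otimes\overline{\cH^-}$ is
\begin{equation}
\cA(\Psi',\Psi)=\sum_{\gamma\in\Gamma}\langle\Psi'|B(\gamma)|\Psi\rangle,\qquad
B(\gamma)=\chi(\gamma)\,U^+(\gamma)\otimes\overline{U^-(\gamma)} . \label{amp}
\end{equation}
For $n=2$ this is the sum over winding numbers of \cite{Carlip,TT}. It is an instance of group averaging \cite{Marolf}. If $\cA$ converges and is non-negative, we divide by its null vectors and complete to obtain the physical Hilbert space $\cH_{\rm phys}$.

The sum needs a domain, and there is a canonical one. Following Connes \cite{Connes}, we call $\xi\in\cH$ \emph{bounded} if for some constant $C_\xi$
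\begin{equation}
\sum_{\gamma\in\Gamma}|\langle\psi|U(\gamma)|\xi\rangle|^2\leq C_\xi^2\,\|\psi\|^2
\qquad\mbox{for all }\psi\in\cH. \label{bounded}
\end{equation}
Let $\cD$ be the span of the products $\xi\otimes\bar\eta$ of bounded vectors. It is preserved by braids and by all bounded chiral operators that commute with braids. The difficulty is that $\cD$ could be zero. We will prove the following, for every $k>3$ and every $\chi$.

\begin{enumerate}
\item[(A)] \emph{For any number of heavy excitations, $\cH$ is a subrepresentation of a multiple of the regular representation $\ell^2(\Gamma)$. The domain $\cD$ is dense, and on $\cD$ the amplitude (\ref{amp}) converges absolutely and satisfies $\cA(\Psi,\Psi)\geq0$.}
\item[(B)] \emph{For any number of black holes, of any masses and spins, there is a subspace $\cK\subset\cH^+$ whose braid images are mutually orthogonal and fill the space:
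$\cH^+=\bigoplus_{\gamma\in\Gamma}U^+(\gamma)\cK$. Restriction to this fundamental domain identifies $\cH_{\rm phys}$ with $\cK\otimes\overline{\cH^-}$.}
\item[(C)] \emph{The conclusions of (A) and (B) also hold for one black hole and one particle of any deficit angle. They fail for any system containing two particles with $\delta_1+\delta_2<2\pi(1-b^2)$.}
\end{enumerate}
Our main results are (A) and (B) for $n\geq3$. Statement (C) is the operator form of spectral facts known for the Virasoro fusion kernel \cite{CGMP}. We derive it to make contact with the probe computation and to test the hypothesis of (A).

\section{Projection and order}
\label{proof}

In this section all excitations are heavy.

\subsection*{One exchange}

We follow the operator $e_1$ through the three factors of $\sigma_1$. The exchange turns it into $e_2$. The Gaussian turns $e_2$ into $e_2-p_1=Z_1-f_1$. Since $(Z_1,f_1)$ is a canonical pair, $\Phi(Z_1)$ then shifts $f_1$ by $\phi(Z_1)$. Using $\phi(z)-z=\phi(-z)$ we obtain
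\begin{equation}
\sigma_1e_1\sigma_1^{-1}=-f_1-\phi(-Z_1)\ \leq\ -f_1\ =\ e_1-\phi_s(p_1). \label{key}
\end{equation}
Inequalities are understood between expectation values in Schwartz states. Thus $\sigma_1$ lowers $e_1$ by at least the positive operator $\phi_s(p_1)$. The generators $\sigma_2,\dots,\sigma_{n-1}$ commute with $e_1$ and $f_1$.

\subsection*{Summing over one world-line}

Let $B^{(j)}$ be the subgroup of $B_n$ generated by $\sigma_j,\dots,\sigma_{n-1}$, with $B^{(n)}$ trivial. Fix a Schwartz state $\psi\in\widehat\cH$. For each braid $\beta$ put $\psi_\beta=U(\beta)^{-1}\psi$ and consider the open interval
\begin{equation}
I(\beta)=\Big(-\langle\psi_\beta|f_1|\psi_\beta\rangle,\ \langle\psi_\beta|e_1|\psi_\beta\rangle\Big).
\end{equation}
It depends only on the coset $\beta B^{(2)}$, and by (\ref{ef}) its length is $\langle\psi_\beta|\phi_s(p_1)|\psi_\beta\rangle$. From (\ref{total}) we have $e_1\leq\te_1$ and $f_1\leq\tf_1$. The total currents commute with all braids, so every $I(\beta)$ lies in the one finite interval
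\begin{equation}
\Big[-\langle\psi|\tf_1|\psi\rangle,\ \langle\psi|\te_1|\psi\rangle\Big].
\end{equation}
Moreover, (\ref{key}) says that $I(\beta\sigma_1)$ lies entirely below $I(\beta)$.

We now use Dehornoy's comparison theorem \cite{Dehornoy,DDRW}: every element of $B_n$ outside $B^{(2)}$ can be written as a word in the generators that contains $\sigma_1$ but not $\sigma_1^{-1}$, or $\sigma_1^{-1}$ but not $\sigma_1$. Let $\beta$ and $\beta'$ lie in different cosets. After interchanging them if necessary, we can write
\begin{equation}
\beta'=\beta\,w_0\,\sigma_1w_1\cdots\sigma_1w_m,\qquad w_i\in B^{(2)},\quad m\geq1 .
\end{equation}
Each $w_i$ leaves the interval where it is, and each $\sigma_1$ moves it entirely below its previous position. Hence $I(\beta)$ and $I(\beta')$ are disjoint. Adding up the lengths of all the intervals gives
\begin{equation}
\sum_{\beta\in B_n/B^{(2)}}\big\|\phi_s(p_1)^{1/2}\,U(\beta)^{-1}\psi\big\|^2\ \leq\ \langle\psi|\te_1+\tf_1|\psi\rangle . \label{gaps}
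\end{equation}
This bounds an infinite sum over braids without estimating any individual matrix element.

\subsection*{Summing over all world-lines}

The same argument applies to the sources $j,\dots,n$, with the others as spectators. The operator $\te_j+\tf_j$ is positive on Schwartz space. Its Friedrichs extension $T_j$ commutes with $B^{(j)}$, because these braids preserve both Schwartz space and the operator. Since $\phi_s(p_j)^{1/2}$ is closed, the inequality extends to the domain of $T_j^{1/2}$. Therefore
\begin{equation}
A_j=\phi_s(p_j)^{1/2}(1+T_j)^{-1/2}\quad\mbox{obeys}\quad
\sum_{\beta\in B^{(j)}/B^{(j+1)}}\|A_jU(\beta)^{-1}\psi\|^2\leq\|\psi\|^2 \label{Aj}
\end{equation}
for all $\psi\in\widehat\cH$. The operator $A_j$ is bounded and commutes with $B^{(j+1)}$. It is injective because $\phi_s>0$.

Choose coset representatives. Every braid is then uniquely a product $\gamma=\beta_1\cdots\beta_{n-1}$, with $\beta_j$ a representative for $B^{(j)}/B^{(j+1)}$. The injective operator $A=A_{n-1}\cdots A_1$ satisfies
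\begin{equation}
AU(\gamma)^{-1}=A_{n-1}U(\beta_{n-1})^{-1}\cdots A_1U(\beta_1)^{-1}.
\end{equation}
We apply (\ref{Aj}) to the sum over $\beta_{n-1}$, then to the sum over $\beta_{n-2}$, and so on. The result is
\begin{equation}
\sum_{\gamma\in B_n}\|AU(\gamma)^{-1}\psi\|^2\leq\|\psi\|^2 . \label{main}
\end{equation}

From now on we keep only the pure braids and one ordering of the sources, which $A$ preserves. By (\ref{main}) and the Cauchy-Schwarz inequality, every vector $\xi=A^\dagger\zeta$ is bounded, with $C_\xi=\|\zeta\|$. The range of $A^\dagger$ is dense because $A$ is injective. Hence $\cD$ is dense.

Next define $V:\cH\to\ell^2(\Gamma)\otimes\cH$ by $(V\psi)(\gamma)=AU(\gamma)^{-1}\psi$. This map is bounded and injective, and it intertwines $U$ with left translation. The isometry in its polar decomposition is again an intertwiner. It embeds $\cH$ in a multiple of the regular representation, which is the first claim of (A).

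\subsection*{A fundamental domain}

Suppose in this subsection that all sources are black holes. By the embedding, $U$ extends to a normal representation of the group von Neumann algebra $L(\Gamma)$. Two faithful normal representations on separable spaces become unitarily equivalent after tensoring each with an infinite-dimensional separable space \cite{Dixmier}. So $U$ is an infinite multiple of $\ell^2(\Gamma)$ if it is faithful on $L(\Gamma)$ and has infinite multiplicity.

The multiplicity is infinite because braids commute with the canonical pair $(\tf_1,\sum_jp_j)$. By the Stone-von Neumann theorem this pair splits off a factor $L^2(\R)$ on which braids act trivially.

The kernel of a normal representation is generated by a central projection. The coefficients of a central element of $L(\Gamma)$ are square-summable and constant on conjugacy classes, so they vanish on infinite classes. The full twist $\Omega$ is central. Forgetting strands one at a time exhibits $\Gamma/\langle\Omega\rangle$ as an iterated extension of the free groups $F_{n-1},\dots,F_2$. In these free groups every non-trivial conjugacy class is infinite, and this property passes to extensions. The center of $L(\Gamma)$ thus consists of the functions of $\Omega$, that is, it is $L^\infty$ of the circle. By (\ref{twist}), $U(\Omega)$ has a non-zero spectral projection on every subset of the circle of positive measure. No non-zero central projection is annihilated, and $U$ is faithful.

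We conclude that $\cH\cong\ell^2(\Gamma)\otimes\cK$ with $\cK$ infinite-dimensional. The functions supported at the identity form the fundamental domain of (B).

\subsection*{The amplitude}

We return to general heavy excitations. Let $\Psi=\xi\otimes\bar\eta$ and $\Psi'=\xi'\otimes\bar\eta'$ be products of bounded vectors. Cauchy-Schwarz and (\ref{bounded}) give absolute convergence:
\begin{equation}
\sum_{\gamma\in\Gamma}\big|\langle\Psi'|B(\gamma)|\Psi\rangle\big|\leq C_\xi C_\eta\,\|\xi'\|\,\|\eta'\| . \label{conv}
\end{equation}
Both chiralities are used here, since each supplies one square-summable sequence.

For positivity we use the standard construction of a relative tensor product \cite{Connes}. We absorb $\chi$ into $U^+$, which is harmless because the regular representation is equivalent to its twist by a character. We can then regard $\xi$ as a square-summable function on $\Gamma$ with values in some Hilbert space $\cK$, on which braids act by left translation. Define
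\begin{equation}
\Lambda(\xi\otimes\bar\eta)=\sum_{\alpha\in\Gamma}\xi(\alpha)\otimes\overline{U^-(\alpha)^{-1}\eta}\ \in\ \cK\otimes\overline{\cH^-}. \label{Lambda}
\end{equation}
This is the value at the identity of the periodized wave-function $\sum_\gamma B(\gamma)\Psi$. The adjoint of (\ref{bounded}), applied to each component of $\xi$ in a basis of $\cK$, shows that the sum converges for every $\xi\in\ell^2(\Gamma)\otimes\cK$, with norm at most $C_\eta\|\xi\|$.

If $\xi$ and $\xi'$ have finite support, then
\begin{equation}
\langle\Lambda\Psi'|\Lambda\Psi\rangle
=\sum_{\gamma}\sum_\alpha\langle\xi'(\alpha)|\xi(\gamma^{-1}\alpha)\rangle\,
\overline{\langle\eta'|U^-(\gamma)|\eta\rangle}=\cA(\Psi',\Psi). \label{square}
\end{equation}
Finitely supported functions are bounded vectors, and by (\ref{conv}) the right side is continuous in either of $\xi,\xi'$ when the other is bounded. We can therefore extend (\ref{square}) first to bounded $\xi$ and then to all $\xi'$. By linearity $\cA(\Psi,\Psi)=\|\Lambda\Psi\|^2\geq0$ on all of $\cD$, and $\cH_{\rm phys}$ is the closure of $\Lambda\cD$. This completes the proof of (A).

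For black holes $\cH^+$ is all of $\ell^2(\Gamma)\otimes\cK$. Taking $\xi$ supported at the identity shows that $\Lambda\cD$ is dense in $\cK\otimes\overline{\cH^-}$. This completes the proof of (B).

\subsection*{Mass and spin}

For black holes we can also read off the total charges. Bounded functions of $S^\pm$ preserve $\cD$, and those of modulus one preserve $\cA$. By (\ref{conv}) their matrix elements are continuous under bounded pointwise limits, so the spectral measures of $S^\pm$ descend to $\cH_{\rm phys}$. They remain absolutely continuous there. Since $B(\Omega)$ acts trivially on $\cH_{\rm phys}$, (\ref{twist}) gives
\begin{equation}
(S^+)^2-(S^-)^2\ \in\ \sum_j\big((s_j^+)^2-(s_j^-)^2\big)+\frac{\theta}{2\pi}+\mathbb{Z},
\qquad e^{i\theta}=\chi(\Omega).
\end{equation}
The total spin is quantized, and at each spin the total mass has a purely continuous spectrum.

\section{Scattering off a black hole}
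\label{two}

We now take $n=2$, with labels $s$ and $s'$ that need not be heavy. The reduction below follows the treatment of Dehn twists in \cite{Kashaev,NT}, arranged so that every step stays unitary for a particle.

\subsection*{The exact braiding}

For a canonical pair, three applications of the pentagon relation give each of
\begin{align}
G_s(X)\Phi(Y)&=\Phi(Y)\,G_s(X+Y)\,\Phi(2X+Y)\,G_s(X), \label{hex1}\\
\Phi(X)G_s(Y)&=G_s(Y)\,\Phi(X+2Y)\,G_s(X+Y)\,\Phi(X). \label{hex2}
\end{align}
They extend from real to imaginary $s$ by holomorphy, as in section \ref{setup}.

Put $z=x_2-x_1-p_1$ and $L=e^{-2\pi ip_1p_2}\tau_1$. Then $\sigma_1=G_s(p_2)\Phi(z)G_s(p_2)^{-1}L$ and $LzL^{-1}=-z-2p_2$. From (\ref{hex1}) and the inversion relation,
\begin{equation}
\Phi(z)^{-1}\sigma_1\Phi(z)=\Phi(0)^2\,G_s(u)\,N,\qquad u=z+p_2,\qquad N=Le^{\pi iz^2}.
\end{equation}
With $v=p_1$, the pairs $(u,v)$ and $(p_1+p_2,\,x_2-p_1)$ are canonical and commute with each other. Conjugation by $N$ maps $u\mapsto v\mapsto-u$ and fixes the second pair. So $N^2$ is a phase times the reflection $\Pi$ of $(u,v)$. Writing $\simeq$ for unitary equivalence up to a label-independent phase, we have
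\begin{equation}
\sigma_1^2\simeq G_{s'}(u)\,G_s(v)\,\Pi . \label{mono}
\end{equation}

Let the second source be a black hole, so that $\Phi(u\pm s')$ are separately unitary, and put $w=u-s'$. We conjugate by $\Phi(u+s')$, apply (\ref{hex2}), and conjugate by $G_s(v)$:
\begin{align}
\sigma_1^2&\simeq\Phi(w)\,G_s(v)\,\Phi(-w)\,\Pi\nonumber\\
&\simeq G_s(v)\,\Phi(w+2v)\,e^{\pi iw^2}\,\Pi\,G_s(-v)\nonumber\\
&\simeq e^{2\pi is^2}\,\Phi(w+2v)\,e^{\pi iw^2}\,\Pi\,e^{2\pi iv^2}.
\end{align}
Here we used $G_s(w+v)e^{\pi iw^2}=e^{\pi iw^2}G_s(v)$ and the inversion relation. The label $s$ survives only in an overall phase. Comparing with $s=0$, where (iii) applies, we find for a particle of any deficit angle
\begin{equation}
\sigma_1^2\simeq e^{-2\pi i(S^2-s^2-s'^2)}\qquad\mbox{on}\quad L^2(\R_+,dS)\otimes L^2(\R).
\end{equation}
This is an infinite multiple of the regular representation of $\Gamma=\mathbb{Z}$. The construction (\ref{Lambda}) applies, and the first half of (C) follows.

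\subsection*{The probe limit}

To recover \cite{TT} we write out (\ref{sigma}) twice:
\begin{equation}
\sigma_1^2=\Phi(f_1+e_2-p_1)\,e^{-2\pi ip_1p_2}\,\Phi(f_2+e_1-p_2)\,e^{-2\pi ip_1p_2}. \label{four}
\end{equation}
We let $b\to0$ with $bs'$ fixed and $s=i(Q/2-bh)$, where $h>1/2$ is the limiting weight of the probe. For the probe we set $p_1=bH$ and $2\pi bx_1=y-\log(2\pi b^2)$, so that $H=-i\partial_y$. From (\ref{phis}),
\begin{equation}
2\pi b\,\phi_s(bH)-2\log(2\pi b^2)\ \to\
\frac\pi2\int_\R\frac{\log\big((H-t)^2+(h-\frac12)^2\big)}{\cosh^2\pi t}\,dt
=2\,{\rm Re}\,\frac{\Gamma'(h+iH)}{\Gamma(h+iH)},
\end{equation}
where $\Gamma$ denotes Euler's function in this formula only. After division by $2\pi b^2$, the operators $e^{2\pi bf_1}$ and $e^{2\pi be_1}$ therefore tend to
\begin{equation}
J_-=e^{-y},\qquad J_+=e^{y/2}\big(H^2+(h-\tfrac12)^2\big)e^{y/2}.
\end{equation}
They obey $[J_+,J_-]=2iH$ and $[H,J_\pm]=\mp iJ_\pm$, and generate the discrete series of weight $h$.

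We place the black hole in a wave packet on which $e^{2\pi be_2}$, $e^{2\pi bf_2}$ and $e^{2\pi bp_2}$ tend to numbers $\mathsf e,\mathsf f,\mathsf p$. By (\ref{ef}) these satisfy $\mathsf{ef}=1+2\mathsf p\cosh(2\pi bs')+\mathsf p^2$. Integrating (\ref{phi}) shows that $\Phi(z)\to e^{it}$ when $e^{2\pi bz}=2\pi b^2t$. Taking the limit of each factor in (\ref{four}) gives
\begin{equation}
\sigma_1^2\ \to\ e^{i\mathsf eJ_-}\;\mathsf p^{-iH}\;e^{i(\mathsf f/\mathsf p)J_+}\;\mathsf p^{-iH}.
\end{equation}
The right side is the action on the probe of a lift of the $SL(2,\R)$ element
\begin{equation}
\begin{pmatrix}1&0\\-\mathsf e&1\end{pmatrix}
\begin{pmatrix}1/\mathsf p&\mathsf f/\mathsf p\\0&\mathsf p\end{pmatrix},
\qquad\mbox{with trace}\quad \mathsf p+\frac{1-\mathsf{ef}}{\mathsf p}=-2\cosh 2\pi bs' .
\end{equation}
Since $2\pi bs'^{\pm}=\pi(r_+\pm r_-)/l$, these are the left and right BTZ holonomies, up to a central element that acts as a phase. Invariance under $B(\gamma)$ becomes periodicity in the BTZ angle up to a phase, which is the result of \cite{TT}.

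\section{A broader picture}
\label{broader}

Some condition on the masses is necessary in (A). Take two particles, $s=ia_1$ and $s'=ia_2$, and put $\alpha_j=Q/2-a_j>0$. Since $\Phi(z)\to1$ for ${\rm Re}\,z\to-\infty$, the inversion relation shows that
\begin{equation}
\psi(v)=\frac{e^{-2\pi\alpha_2v}}{\Phi(-v-ia_1)}
\end{equation}
is square integrable when $\alpha_2<a_1$. This condition is $\delta_1+\delta_2<2\pi(1-b^2)$. We use the Fourier transforms \cite{FKV}
\begin{equation}
\int\Phi(t)\,e^{2\pi iwt}dt\ \propto\ \frac{e^{-\pi Qw}}{\Phi(-w-iQ/2)},\qquad
\int\frac{e^{2\pi iwt}}{\Phi(t)}\,dt\ \propto\ e^{\pi Qw}\,\Phi(w+iQ/2),
\end{equation}
along $\R+ia_1$ and $\R-ia_1$ respectively, for $-a_1<{\rm Im}\,w<0$. In the $u$-representation they give, up to constants,
\begin{equation}
G_s(v)\Pi\psi=e^{2\pi\alpha_2v}\Phi(v+ia_1)\ \mapsto\ \frac{e^{2\pi\alpha_1u}}{\Phi(u-ia_2)},
\qquad \psi\ \mapsto\ e^{2\pi\alpha_1u}\,\Phi(u+ia_2).
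\end{equation}
Multiplication by $G_{s'}(u)$ maps the first function to the second, so $\psi$ is an eigenvector of (\ref{mono}). It appears at the same threshold as the lowest double-twist state of \cite{CGMP}.

For any system containing these two particles, the pure braid that winds them once around each other thus has an eigenvector in $\cH^+\otimes\overline{\cH^-}$. If $\cA(\Psi,\Psi)$ converges absolutely, the spectral measure of this braid in the state $\Psi$ has summable Fourier coefficients, and hence no atoms. Then $\Psi$ is orthogonal to the eigenvector, so no dense domain of absolute convergence exists. This proves the second half of (C). In particular, the bound $\delta\geq\pi$ in (A) cannot be lowered by more than $\pi/(k-2)$.

The proof in section \ref{proof} was suggested by hyperbolic geometry. Classically, the ends of $I(\beta)$ record where a geodesic loop around one source crosses a horocycle. Gaps of this kind are summed in the identities of McShane and Mirzakhani \cite{McShane,Mirzakhani}, which extend to cone angles up to $\pi$ \cite{TWZ} and have a formulation in cluster coordinates \cite{HS}. Our (\ref{gaps}) is an operator version of the statement that the gaps do not overlap. The link between geodesics and orderings of braids goes back to Nielsen and Thurston \cite{SW}, and Dynnikov used piecewise linear coordinates to detect Dehornoy's order \cite{DDRW}. We find that the monotonicity survives quantization exactly.

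The K\"ahler quantization of \cite{Verlinde,KP,CEZ} also points towards (A). There the norm is formally an integral over Teichm\"uller space, which one would like to cut into fundamental domains. The measure involves a timelike Liouville correlator, however, and positivity of that inner product for conical defects is left open in \cite{BFK}. Our argument does not use this measure.

\section{Conclusions}

We have shown that the Chern-Simons definition of scattering makes sense for any number of quantum black holes at finite Newton constant. The sum over all braided histories converges, has non-negative norm, and projects onto the wave-functions on a fundamental domain. The periodicity of a probe in a BTZ background is the weak coupling limit of the two-body case.

We kept the spatial topology fixed, and our result is not complete for light particles. It does not cover a particle with $\delta<\pi$ moving among two or more black holes, or particles of equal mass in the window $\pi(1-b^2)\leq\delta<\pi$. It would also be useful to complete (\ref{gaps}) to an equality by identifying the remaining gaps. That would be a quantum McShane identity, and it might give the fundamental domain $\cK$ in closed form.

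\end{document}
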